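\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tc}{T_{\mathrm{col}}}
\newcommand{\Coex}{\mathrm{Coex}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\card}{\mathrm{Card}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coexistence probability in the last passage percolation model for any number of clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} In exponential last passage percolation on $\N^2$, each of the $n+1$ sites of the line $x+y=n$ generates a cluster. Let $p_n$ be the probability that all these clusters are unbounded. Coupier and Heinrich showed that $p_2=6-8\log2$. For every $n$, we compute the joint law of the cluster densities on the coexistence event, and obtain $p_n$ as the integral of an explicit rational function. In particular, four clusters coexist with probability $\frac{199}{72}-\frac{59}{3}\log2+\frac{639}{64}\log3$. We also prove that $\log p_n\sim-\pi^2n^2/(8\log n)$. The main tool is a formula for non-colliding second class particles in the TASEP, involving a product of two Schur polynomials.

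\section{Introduction}

Give the sites of $\N^2$ independent exponential weights with parameter $1$, and join the origin to each site by its heaviest directed path, or \emph{geodesic}. The geodesics form a tree. Cutting this tree along the line $x+y=n$ leaves $n+1$ subtrees, the \emph{clusters}, which compete for the rest of the quadrant. They \emph{coexist} if all of them are infinite, that is, if every site of the line lies on an infinite geodesic from the origin. Let $p_n$ be the probability of this event. Trivially $p_1=1$.

For three clusters, \textsc{Ferrari}, \textsc{Gon\c{c}alves} and \textsc{Martin} \cite{FGM} found the value $1/3$ when the weights below the line are set to zero. \textsc{Coupier} and \textsc{Heinrich} \cite{CH} removed this restriction. They proved that $p_2=6-8\log2$, and that the middle cluster has positive upper density when it survives. Their proof rests on a collision probability for two second class particles due to \textsc{Amir}, \textsc{Angel} and \textsc{Valk\'o} \cite{AAV}.

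Much has been learned about infinite geodesics since. \textsc{Cator} and \textsc{Pimentel} \cite{CP} described the direction of a single competition interface for general initial data. The joint law of the Busemann functions was identified by \textsc{Fan} and \textsc{Sepp\"al\"ainen} \cite{FS}, applied to the geometry of geodesics in \cite{JRS}, and represented with finitely many random variables by \textsc{Bates} et al.\ \cite{BEMSS}. To our knowledge, however, $p_n$ has not been computed for any $n\ge3$, and its order of decay has not been determined.

This paper treats all $n$. Theorem \ref{th:exact} gives $p_n$ together with the joint law of the densities of the coexisting clusters. Theorem \ref{th:four} evaluates $p_3$ in closed form. Theorem \ref{th:asym} states that
$$
p_n=\exp\Big(-\Big(\frac{\pi^2}{8}+o(1)\Big)\frac{n^2}{\log n}\Big).
$$

We begin as in \cite{CH}. The couplings of \textsc{Rost} \cite{Rost} and of \textsc{Ferrari} and \textsc{Pimentel} \cite{FP} turn the borders between clusters into second class particles of a totally asymmetric simple exclusion process (TASEP), and these are followed in the speed process of \cite{AAV}. With three clusters, only one of the two particles has a head start. With four or more, some particles have a head start to the left and others to the right, so that we need the joint law of running minima and running maxima of the speed process. This is the content of Proposition \ref{prop:schur}. We prove its one-sided case with the queues of \textsc{Ferrari} and \textsc{Martin} \cite{FM}. The new step is an identity which transfers particles from one side to the other. It is obtained by inverting half of a step of the discrete time TASEP, whose invariant measures were found by \textsc{Martin} and \textsc{Schmidt} \cite{MS}.

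The results are stated in Section \ref{s:results}. Section \ref{s:tasep} deals with second class particles, and Section \ref{s:lpp} relates them to the clusters. Two lemmas of Section \ref{s:tasep} and the three theorems are proved in Section \ref{s:proofs}.

\section{Coexistence results}\label{s:results}

Let $\N=\{0,1,\dots\}$ and let $\omega(z)$, $z\in\N^2$, be the weights. The last passage time $G(z)$ is the largest total weight of a path from $(0,0)$ to $z$ with steps $e_1=(1,0)$ and $e_2=(0,1)$, both ends included. We say that $z$ is \emph{infected} at time $G(z)$.

Fix $n\ge1$. The \emph{sources} are $v_i=(i,n-i)$, $0\le i\le n$, and $C_i$ is the set of sites whose geodesic contains $v_i$. Let $\Coex_n$ be the event that $C_0,\dots,C_n$ are all infinite, and $p_n=\P(\Coex_n)$.

Let $\F$ be the $\sigma$-field generated by the weights in the staircase $\Sigma=\{x+y<n\}$. These weights act on the clusters through the times $h_i=G(v_i)-\omega(v_i)$. Set
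$$
H=\max_i h_i,\qquad a_i=H-\max_{j\le i}h_j,\qquad b_i=H-\max_{j\ge i}h_j,\qquad
\kappa=\sum_{i=0}^n(H-h_i-a_i-b_i).
$$
The number $\kappa$ is nonnegative, and vanishes when $(h_i)$ is unimodal. For $\zeta=(\zeta_0,\dots,\zeta_n)$, write
$$
\Delta(\zeta)=\prod_{i<j}(\zeta_j-\zeta_i),\qquad \Bx(\zeta)=\prod_{i=1}^n(\zeta_{i-1},\zeta_i].
$$

\begin{theorem}\label{th:exact}
Let $n\ge1$ and $\rho(u)=u^2/(u^2+(1-u)^2)$.
\begin{enumerate}[(i)]
\item Almost surely on $\Coex_n$, there are $0=u_0<u_1<\dots<u_n<u_{n+1}=1$ such that
$$
\lim_{\ell\to\infty}\frac1\ell\,\card\big(C_i\cap\{x+y=\ell\}\big)=\rho(u_{i+1})-\rho(u_i)>0\qquad(0\le i\le n).
$$
\item Let $u=(u_1,\dots,u_n)$. For $0<\zeta_0<\dots<\zeta_n<1$,
\begin{equation}\label{eq:main}
\P\big(\Coex_n,\,u\in\Bx(\zeta)\mid\F\big)=\frac{e^{-\kappa}}{\Delta(\zeta)}
\det\Big[(1-\zeta_j)^{n-i}e^{-a_i\zeta_j}\Big]\det\Big[\zeta_j^{\,i}\,e^{-b_i(1-\zeta_j)}\Big],
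\end{equation}
where both determinants are indexed by $0\le i,j\le n$.
\item The expectation $\Phi_n(\zeta)$ of \eqref{eq:main} is the rational function \eqref{eq:rational} below. It has no pole in $[0,1]^{n+1}$, and
\begin{equation}\label{eq:pn}
p_n=\int_{0<u_1<\dots<u_n<1}(-1)^n\frac{\partial^n\Phi_n}{\partial\zeta_0\cdots\partial\zeta_{n-1}}(u_1,\dots,u_n,1)\,du.
\end{equation}
The integrand is the density of $u$ on $\Coex_n$.
\end{enumerate}
\end{theorem}

To write $\Phi_n$ out, consider a Young diagram $D\subsetneq\Sigma$. Let $e(D)$ be the number of sites of $\Sigma$ which can be added to $D$. Let $O(D)$ be the set of indices $i$ such that $D$ contains $\{v_i-e_1,v_i-e_2\}\cap\N^2$. Split $O(D)$ into
$$
O^-(D)=\{i:\{0,\dots,i\}\subset O(D)\},\qquad O^+(D)=\{i:\{i,\dots,n\}\subset O(D)\}
$$
and the remainder $O^0(D)$. For permutations $\sigma,\sigma'$ of $\{0,\dots,n\}$, put
$$
w_{\sigma,\sigma'}(D)=\card\,O^0(D)+\sum_{i\in O^-(D)}\zeta_{\sigma(i)}+\sum_{i\in O^+(D)}(1-\zeta_{\sigma'(i)}).
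$$
Then
\begin{equation}\label{eq:rational}
\Phi_n(\zeta)=\sum_{\sigma,\sigma'}\frac{\mathrm{sgn}(\sigma\sigma')}{\Delta(\zeta)}\prod_{i=0}^n(1-\zeta_{\sigma(i)})^{n-i}\zeta_{\sigma'(i)}^{\,i}
\sum_{(D_r)}\ \prod_{r=0}^{M-1}\frac1{e(D_r)+w_{\sigma,\sigma'}(D_r)},
\end{equation}
where $M=n(n+1)/2$ and the inner sum runs over the chains of Young diagrams $\emptyset=D_0\subsetneq\dots\subsetneq D_M=\Sigma$.

Let us recover the result of \cite{CH}. For $n=2$, one of $a_0,b_2$, chosen with probability $1/2$, is exponential with parameter $1$, and all the other parameters vanish. By \eqref{eq:main}, $\Phi_2$ is the determinant with rows $1,\zeta_j,F(\zeta_j)$, where $F(u)=\frac2{2-u}+\frac2{1+u}$. So $(u_1,u_2)$ has density $F'(u_2)-F'(u_1)$, and
$$
p_2=F(0)+F(1)-2\int_0^1F=6-8\log2.
$$
The next value is also elementary.

\begin{theorem}\label{th:four}
Four clusters coexist with probability
$$
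p_3=\frac{199}{72}-\frac{59}{3}\log2+\frac{639}{64}\log3=0.10095\ldots
$$
\end{theorem}

We have not reduced the integral \eqref{eq:pn} to classical constants for $n\ge4$. Its rate of decay can nevertheless be determined exactly.

\begin{theorem}\label{th:asym}
$\displaystyle\lim_{n\to\infty}\frac{\log n}{n^2}\,\log p_n=-\frac{\pi^2}{8}$.
\end{theorem}

The proof of the lower bound shows where the logarithm comes from. Large weights on the main diagonal of $\Sigma$, with sum about $n^2/\log^2n$, give the interfaces head starts in geometric progression. The interfaces can then spread over the logarithmically many scales of directions close to the two axes.

\section{TASEP and second class particles}\label{s:tasep}

\subsection{Definitions and known results}

Call $(x,x+1)$ the \emph{bond} $x$. For a sequence $\eta$ indexed by $\Z$, let $S_x\eta$ be obtained by putting $\eta_x,\eta_{x+1}$ in decreasing order. In a TASEP, the bonds carry independent Poisson clocks of rate $1$, and $S_x$ is applied whenever bond $x$ rings.

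The \emph{multi-TASEP} starts from $\eta_x=x$. Let $X_j(t)$ be the position of label $j$. If $j<j'$ and $j$ overtakes $j'$, then $j$ stays ahead forever. We use three known facts.

\begin{enumerate}[(F1)]
\item (\cite{MG}; \cite[Corollary 1.2 and Lemma 9.9]{AAV}.) Almost surely $X_j(t)/t\to2V_j-1$, where each $V_j$ is uniform on $(0,1)$. The law of $V=(V_j)$ is translation invariant. Almost surely, for $j<j'$, label $j$ overtakes $j'$ if and only if $V_j\ge V_{j'}$.
\item (\cite[Theorem 1.5]{AAV} and \cite{FM}; see also \cite[Theorem 3.2]{MS}.) Let $0<\zeta_0<\dots<\zeta_n<1$ and $A_j=\{x:V_x>\zeta_j\}$. Let $B_0,\dots,B_n$ be independent Bernoulli subsets of $\Z$, with densities $1-\zeta_0,\dots,1-\zeta_n$. Write $\mathcal D(A,B)$ for the set of departure times of the queue with arrival times $A$ and service times $B$. Time runs from left to right, and a customer may leave at its arrival time. Then, jointly in $0\le j\le n$,
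$$
A_j\overset{\text{law}}{=}\mathcal D(\cdots\mathcal D(\mathcal D(B_j,B_{j-1}),B_{j-2})\cdots,B_0),
$$
where the right side is $B_0$ for $j=0$.
\item (\cite[Theorem 3.2]{MS}.) Mark the bonds independently with probability $p\in(0,1)$, and apply $S_x$ to $V$ at the marked bonds, from right to left. This preserves the law of $(A_0,\dots,A_n)$.
\end{enumerate}

We write $s_\lambda$ for the Schur polynomial of a partition $\lambda$, and $\ell(\lambda)$ for the number of parts. The classical facts on Schur polynomials used below can be found in \cite[Chapter 7]{St}.

Let $0\le k\le n$, and let $\mu,\lambda$ be partitions with $\ell(\mu)\le k$ and $\ell(\lambda)\le n-k$. Put second class particles (label $2$) at the sites
\begin{equation}\label{eq:y}
y_i=i-\mu_i\quad(1\le i\le k),\qquad y_i=i+\lambda_{n+1-i}\quad(k<i\le n).
\end{equation}
Put first class particles (label $1$) at the other sites $x\le k$, and holes (label $\infty$) at the other sites $x>k$. Let $\P_{k,\mu,\lambda}$ be the law of the TASEP started there. The \emph{collision time} $\Tc$ is the first ring of a bond whose two sites both carry second class particles.

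\subsection{From second class particles to the speed process}

Define windows $W_i=[y_i,k]$ for $i\le k$ and $W_i=[k+1,y_i]$ for $i>k$, and set
\begin{equation}\label{eq:u}
u_i=\min_{j\in W_i}V_j\quad(i\le k),\qquad u_i=\max_{j\in W_i}V_j\quad(i>k).
\end{equation}
The next lemma extends an argument given in \cite{CH} for two particles.

\begin{lemma}\label{lem:speed}
Run the process $\P_{k,\mu,\lambda}$ and the multi-TASEP with the same clocks. Almost surely $\{\Tc=\infty\}=\{u_1<\dots<u_n\}$, and on this event the $i$th second class particle has speed $2u_i-1$.
\end{lemma}

\begin{proof}
Let $Y_i(t)$ be the minimum (for $i\le k$) or the maximum (for $i>k$) of $X_j(t)$ over $j\in W_i$. By (F1), $Y_i(t)/t\to2u_i-1$.

We claim that the $i$th second class particle is at $Y_i(t)$ for $t<\Tc$. Let $i>k$, the other case being symmetric. Relabel the second class particles of index at most $k$ as $1$, and all the others except the $i$th as $\infty$. Before $\Tc$, the relabelled process obeys the TASEP rule. Now, in the multi-TASEP, replace the labels $j\le k$ by $1$, the currently rightmost label of $W_i$ by $2$, and all other labels by $\infty$. This process also obeys the TASEP rule, because an exchange between two labels of $W_i$ does not change it. The two processes have the same initial state, and the claim follows.

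Hence $Y_1<\dots<Y_n$ before $\Tc$. If particles $i$ and $i+1$ collide at $\Tc$, the labels at $Y_i$ and $Y_{i+1}$ are in increasing order just before that time. They are exchanged, after which $Y_i\ge Y_{i+1}$. So $\Tc<\infty$ if and only if $Y_i(t)\ge Y_{i+1}(t)$ for some $i$ and $t$.

For $i>k$, this inequality says that some label of $W_i$ has overtaken all of $W_{i+1}\setminus W_i$. For $i<k$, it says that some label of $W_{i+1}$ has been overtaken by all of $W_i\setminus W_{i+1}$. For $i=k$, it says that all of $W_k$ has overtaken all of $W_{k+1}$. In each case, by (F1), it holds at some time if and only if $u_i\ge u_{i+1}$.
\end{proof}

\subsection{Collision probabilities}

\begin{proposition}\label{prop:schur}
For $0<\zeta_0<\dots<\zeta_n<1$,
\begin{equation}\label{eq:schur}
\P_{k,\mu,\lambda}\big(\Tc=\infty,\ u\in\Bx(\zeta)\big)=\Delta(\zeta)\,s_\mu(1-\zeta_0,\dots,1-\zeta_n)\,s_\lambda(\zeta_0,\dots,\zeta_n).
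\end{equation}
\end{proposition}

The case $\mu=\lambda=\emptyset$ is the Vandermonde formula of \cite{AAV}.

By Lemma \ref{lem:speed}, the left side of \eqref{eq:schur} equals $\E f_{\mu,\lambda}(V)$, where $f_{\mu,\lambda}$ is the indicator that the vector \eqref{eq:u} lies in $\Bx(\zeta)$. This function does not depend on the admissible value of $k$. Indeed, if $k-1$ and $k$ are both admissible, then $y_k=k$, both versions require $V_k\in(\zeta_{k-1},\zeta_k]$, and it then makes no difference whether the other windows contain the site $k$. We write $\Phi_{\mu,\lambda}=\E f_{\mu,\lambda}(V)$.

The proposition follows from two lemmas, proved in Sections \ref{s:one} and \ref{s:exch}. We write $\lambda'\succ\lambda$ when $\lambda'_1\ge\lambda_1\ge\lambda'_2\ge\lambda_2\ge\cdots$.

\begin{lemma}\label{lem:one}
For $k=0$, and with $y_0=0$, we have $\Phi_{\emptyset,\lambda}=\det[\zeta_j^{y_i}]_{0\le i,j\le n}=\Delta(\zeta)s_\lambda(\zeta)$.
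\end{lemma}

\begin{lemma}\label{lem:exch}
Let $1\le k\le n$, $\ell(\mu)\le k-1$ and $\ell(\lambda)\le n-k$. Let $0<p<1/2$ and $q=-p/(1-p)$. Then
\begin{equation}\label{eq:exch}
(1-q)^k\sum_{\mu'\succ\mu}q^{|\mu'|-|\mu|}\,\Phi_{\mu',\lambda}=(1-p)^{n+1-k}\sum_{\lambda'\succ\lambda}p^{|\lambda'|-|\lambda|}\,\Phi_{\mu,\lambda'}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:schur}]
The right side of \eqref{eq:schur} also satisfies \eqref{eq:exch}. By Pieri's rule, this amounts to
$$
(1-q)^k\prod_{j=0}^n\frac1{1-q(1-\zeta_j)}=(1-p)^{n+1-k}\prod_{j=0}^n\frac1{1-p\zeta_j},
$$
which holds because $1-q=1/(1-p)$ and $1-q(1-\zeta_j)=(1-p\zeta_j)/(1-p)$.

Let $d(\mu,\lambda)$ be the difference between the two sides of \eqref{eq:schur}. We show by induction on $k$ that $d(\mu,\lambda)=0$ when $\ell(\mu)\le k$ and $\ell(\lambda)\le n-k$. The case $k=0$ is Lemma \ref{lem:one}. Assume the statement for $k-1$, and fix $\lambda$ with $\ell(\lambda)\le n-k$. In \eqref{eq:exch} written for $d$, the right side vanishes. So does each coefficient of the power series in $q$ on the left. Thus the linear form $s_\nu\mapsto d(\nu,\lambda)$, defined on the span of the $s_\nu$ with $\ell(\nu)\le k$, vanishes on every product $s_{(r)}s_\mu$ with $r\ge0$ and $\ell(\mu)\le k-1$. By Pieri's rule it vanishes on every product $s_{(r_1)}\cdots s_{(r_k)}$. By the Jacobi--Trudi identity it is zero.
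\end{proof}

The probabilities of boxes determine the whole law.

\begin{lemma}\label{lem:dens}
Let $\nu$ be a finite measure on $\{0<u_1<\dots<u_n<1\}$. Suppose that $\nu(\Bx(\zeta))=\Phi(\zeta)$ for $0<\zeta_0<\dots<\zeta_n<1$, with $\Phi$ smooth on $[0,1]^{n+1}$. Then $\nu$ has density $(-1)^n\partial_{\zeta_0}\cdots\partial_{\zeta_{n-1}}\Phi(u_1,\dots,u_n,1)$.
\end{lemma}

\begin{proof}
The hypothesis extends to $\zeta_n=1$. Let $0<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n<1$. In the indicator of $\Bx(\zeta)$, take the difference between $\zeta_{i-1}=\alpha_i$ and $\zeta_{i-1}=\beta_i$, successively for $i=1,\dots,n$. The result is the indicator of $\prod_i(\alpha_i,\beta_i]$. So the claimed density gives the right mass to these rectangles, which determine $\nu$.
\end{proof}

For $k=0$ the density is $\det[y_iu_j^{y_i-1}]_{1\le i,j\le n}$. Its integral is classical, by de Bruijn's formula \cite{dB} and Schur's Pfaffian identity:
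\begin{equation}\label{eq:Pi}
\P_{0,\emptyset,\lambda}(\Tc=\infty)=\int_{0<u_1<\dots<u_n<1}\det[y_iu_j^{y_i-1}]\,du=\prod_{1\le i<j\le n}\frac{y_j-y_i}{y_j+y_i}=:\Pi(y).
\end{equation}
For $y=(1,m+2)$, this gives the collision probability $2/(m+3)$ of \cite{AAV} used in \cite{CH}.

\section{LPP model and TASEP with closed bonds}\label{s:lpp}

\subsection{Competition interfaces}

For $1\le i\le n$, let $c_i=(i-1,n-i)$, so that $c_i+e_2=v_{i-1}$ and $c_i+e_1=v_i$. As in \cite{FP}, the $i$th \emph{competition interface} is the directed path which starts at $c_i$ and moves from $z$ to whichever of $z+e_1,z+e_2$ is infected first.

Let $z$ be on this interface. On the antidiagonal through $z+e_2$ and $z+e_1$, the site $z+e_2$ and those to its left belong to $C_0\cup\dots\cup C_{i-1}$, and the other sites belong to $C_i\cup\dots\cup C_n$. This follows by induction along the interface, since $z+e_1+e_2$ joins the cluster of the later infected of $z+e_1,z+e_2$. Hence the clusters are the regions between consecutive interfaces, and $\Coex_n$ holds if and only if no two interfaces meet.

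\subsection{From competition interfaces to second class particles}\label{s:coupling}

Condition on $\F$ and regard $\Sigma$ as infected from time $0$. The source $v_i$ is infected at rate $1$ from time $h_i$ on. Each site beyond the sources is infected at rate $1$ once its predecessors are.

Following \cite{Rost}, view sites as unit squares and read the boundary of the infected region from north-west to south-east. Write $1$ for a vertical step and $\infty$ for a horizontal one. An infection changes a factor $1\,\infty$ into $\infty\,1$. Following \cite{FP}, bracket the top and right sides of the last infected site of each interface. The initial word is $\cdots1\,1\,[\infty\,1]^n\,\infty\,\infty\cdots$. An upward step of an interface, a rightward step, and a meeting of two interfaces are respectively
$$
1[\infty\,1]\to[\infty\,1]1,\qquad[\infty\,1]\infty\to\infty[\infty\,1],\qquad[\infty\,1][\infty\,1]\to\infty[\infty\,1]1.
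$$
Contract each bracket to one letter $2$, and number the letters so that the $2$'s start at $1,\dots,n$. Until $v_i$ is infected, its corner stays between letters $i$ and $i+1$.

Up to the first meeting, the contracted word is therefore a TASEP started from $\cdots1\,1\,2^n\,\infty\,\infty\cdots$, in which \emph{bond $i$ is closed until time $h_i$}, for $0\le i\le n$. The first meeting is the first collision at an open bond. When the $i$th interface is at $(x,y)$, the $i$th second class particle is at $x-y$, up to an additive constant.

\subsection{The configuration at time $H$}

Choose $k$ with $h_k=H$. Consider $n$ independent walkers, jumping at rate $1$ and started from the sites $1,\dots,n$. For $i\le k$, walker $i$ jumps to the left from time $H-a_{i-1}$ on. For $i>k$, it jumps to the right from time $H-b_i$ on. Let $\mathcal N$ be the event that no two walkers meet up to time $H$. On $\mathcal N$, their positions at time $H$ define partitions $\mu,\lambda$ by \eqref{eq:y}.

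\begin{lemma}\label{lem:H}
Given $\F$, the law of the contracted word at time $H$, restricted to the absence of collision, is $e^{-\kappa}$ times the law of the configuration $(k,\mu,\lambda)$ restricted to $\mathcal N$. After time $H$, and until the first collision, the word evolves according to $\P_{k,\mu,\lambda}$.
\end{lemma}

\begin{proof}
Let $i<k$ and $h_i\le t<H-a_i$. Bond $k$ and some bond $j<i$ have been closed up to time $t$. So all the sites $j+1,\dots,k$ carry second class particles, and a ring of bond $i$ at time $t$ is a collision. The same holds for $i>k$ and $h_i\le t<H-b_i$. These time intervals have total length $\kappa$, so they contain no ring with probability $e^{-\kappa}$. Given this, the process is the one in which bond $i$ opens at time $H-a_i-b_i$.

Before time $H$, the sites $x\le k$ carry only labels $1$ and $2$. When bond $i-1$ opens, for $i\le k$, all the bonds to its left are already open. From then on particle $i$ jumps to the left at rate $1$, and a collision is an attempted jump onto particle $i-1$. The right side is symmetric. At time $H$ all bonds are open, and the Markov property applies.
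\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma \ref{lem:one}}\label{s:one}

As in the Vandermonde case \cite{AAV}, the event will force all queues to be empty. We then count non-intersecting paths, as was done for multi-line queues on a ring in \cite{AL}.

Realize the sets $A_j$ as in (F2), and let $T_j=\min(A_j\cap[1,\infty))$. We have $u_i\in(\zeta_{i-1},\zeta_i]$ if and only if $T_{i-1}\le y_i<T_i$. It suffices to prove that, for $1\le t_0<\dots<t_n$,
\begin{equation}\label{eq:T}
\P(T_0=t_0,\dots,T_n=t_n)=\det\big[(1-\zeta_j)\zeta_j^{t_i-1}\big].
\end{equation}
Indeed, summing over $y_i<t_i\le y_{i+1}$, with $y_{n+1}=\infty$, gives $\det[\zeta_j^{y_i}-\zeta_j^{y_{i+1}}]=\det[\zeta_j^{y_i}]$.

For $0\le r<n$, let $E_r$ be the event that the queue with arrivals $B_{r+1}$ and services $B_r$ is empty just after time $0$. On $E_r$, the same is true when the arrivals are any subset of $B_{r+1}$. The first positive departure is then the first service at or after the first positive arrival.

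Let $E=\bigcap_rE_r$. Suppose that $E$ fails, and let $r$ be the smallest index for which $E_r$ fails. Then $\mathcal D(B_{r+1},B_r)$ and $B_r$ have the same first positive point, and the preceding remark gives $T_{r+1}=T_r$. So the event in \eqref{eq:T} is contained in $E$.

We compute $\P(E)$ with a standard martingale (compare \cite{BBO}). Let $Z_r(t)=r+\card(\{-t+1,\dots,0\}\setminus B_r)$. The event $E$ says that $Z_0(t)<\dots<Z_n(t)$ for all $t\in\N$. Let $\theta_j=\zeta_j/(1-\zeta_j)$. In the expansion of
$$
\det\big[\theta_j^{Z_r(t)}\big]\Big/\prod_r\theta_r^{Z_r(t)},
$$
each term is a martingale, because $\prod_r(1-\zeta_r)(1+\theta_{\sigma(r)})=1$ for every permutation $\sigma$. Each term is bounded by $1$ in absolute value up to the first meeting of two walks, and the sum vanishes at that time. On $E$ the sum tends to $1$, since all the gaps tend to infinity. Optional stopping gives
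\begin{equation}\label{eq:PE}
\P(E)=\prod_{r<j}\Big(1-\frac{\theta_r}{\theta_j}\Big)=\prod_{r<j}\frac{\zeta_j-\zeta_r}{\zeta_j(1-\zeta_r)}.
\end{equation}

Now start a lattice path at each point $(1,j)$, $0\le j\le n$. From $(x,r)$ a path steps down if $x\in B_r$, and to the right otherwise. These paths are independent of $E$. On $E$, path $j$ leaves row $0$ at abscissa $T_j$. The paths coalesce when they meet, so their exits are distinct exactly when they are disjoint. The probability of a given disjoint family is a product, with a factor $\zeta_r$ for each horizontal step in row $r$ and $1-\zeta_r$ for each step down from row $r$. By the Lindstr\"om--Gessel--Viennot lemma, the exits are $t_0,\dots,t_n$ with probability $\det[g_j(t_i)]$, where
$$
g_j(t)=s_{(t-1)}(\zeta_0,\dots,\zeta_j)\prod_{r\le j}(1-\zeta_r).
$$
By partial fractions, $g_j(t)$ is a linear combination of the functions $(1-\zeta_r)\zeta_r^{t-1}$, $r\le j$, and the coefficient for $r=j$ is $\prod_{r<j}\zeta_j(1-\zeta_r)/(\zeta_j-\zeta_r)$. The product of these coefficients cancels \eqref{eq:PE}, which proves \eqref{eq:T}.\qed

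\subsection{Proof of Lemma \ref{lem:exch}}\label{s:exch}

For a function $g$ of $V$, put $R_x^pg=(1-p)g+p\,g\circ S_x$. Since $S_x\circ S_x=S_x$ and $(1-p)(1-q)=1$, the operator $R_x^q$ is the inverse of $R_x^p$. The Markov operator of the update in (F3) is
$$
T=\cdots R^p_{x+1}R^p_xR^p_{x-1}\cdots,
$$
where the factors with smaller index act first on functions. For a set $I$ of bonds, let $T_I$ be the Markov operator obtained by keeping only the factors with $x\in I$. By (F3), $\E Tg=\E g$ for every bounded function $g$ of $(A_0,\dots,A_n)$.

The action of $S_x$ on the functions $f_{\mu,\lambda}$ can be read from \eqref{eq:u}, using any admissible value $k'$ of $k$.
\begin{itemize}
\item For $x>k'$, composing with $S_x$ has no effect unless $x=y_i$ for some $i$. In that case it replaces $y_i$ by $y_i+1$.
\item For $x<k'$, it has no effect unless $x+1=y_i$ for some $i$. In that case it replaces $y_i$ by $y_i-1$.
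\end{itemize}
If two positions become equal, the function becomes $0$, because one extremum is then required to lie in two disjoint intervals.

Let $f=f_{\mu,\lambda}$. Both $k'=k-1$ and $k'=k$ are admissible. Take first $k'=k-1$. Under $T_{[k,\infty)}$, each of the positions $y_k,\dots,y_n$ in turn advances by $r\ge0$ with weight $(1-p)p^r$, and must stop before the old position of the next one. Therefore
$$
T_{[k,\infty)}f=(1-p)^{n+1-k}\sum_{\lambda'\succ\lambda}p^{|\lambda'|-|\lambda|}f_{\mu,\lambda'}.
$$
Next take $k'=k$, and let $g_M=R^q_{k-M}\cdots R^q_{k-1}f$. Since $|q|<1$, the same expansion shows that, uniformly as $M\to\infty$,
$$
g_M\longrightarrow(1-q)^k\sum_{\mu'\succ\mu}q^{|\mu'|-|\mu|}f_{\mu',\lambda}.
$$
The terms of $g_M$ whose leftmost position is greater than $k-M$ are fixed by $T_{(-\infty,k-M)}$. The other terms are bounded in number and have coefficients $O(|q|^M)$. Markov operators contract the uniform norm, so
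$$
Tg_M=T_{[k,\infty)}R^p_{k-1}\cdots R^p_{k-M}\,g_M+O(|q|^M)=T_{[k,\infty)}f+O(|q|^M).
$$
Letting $M\to\infty$ in $\E g_M=\E Tg_M$ gives \eqref{eq:exch}.\qed

\subsection{Proof of Theorem \ref{th:exact}}

(i) By Lemmas \ref{lem:H} and \ref{lem:speed}, on $\Coex_n$ the second class particles have speeds $2u_i-1$, with $0<u_1<\dots<u_n<1$. The shape theorem \cite{Rost,Ma} states that almost surely $G(x,y)=(\sqrt x+\sqrt y)^2+o(x+y)$. Hence the position $(x,y)$ of the $i$th interface at time $t$ satisfies $(\sqrt x+\sqrt y)^2/t\to1$ and $(x-y)/t\to2u_i-1$. It follows that $(x,y)/t\to(u_i^2,(1-u_i)^2)$, so $x/(x+y)\to\rho(u_i)$. This proves (i).

(ii) By Lemma \ref{lem:H} and Proposition \ref{prop:schur}, the left side of \eqref{eq:main} equals
$$
\frac{e^{-\kappa}}{\Delta(\zeta)}\,\E\Big[\one_{\mathcal N}\det\big[(1-\zeta_j)^{n-i+N_i^-}\big]\det\big[\zeta_j^{\,i+N_i^+}\big]\Bigm|\F\Big].
$$
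Here $N_i^-$ is the number of jumps of walker $i+1$ for $i<k$, $N_i^+$ is that of walker $i$ for $i>k$, and the other $N_i^\pm$ are zero. Given $\F$, the $N_i^-$ and $N_i^+$ are independent Poisson variables with means $a_i$ and $b_i$.

The indicator can be removed by the argument of \textsc{Karlin} and \textsc{McGregor} \cite{KM}. At the first meeting, the two walkers concerned move in the same direction. Both have started, because the outer one starts no later than the inner one. Exchanging their futures preserves the law and changes the sign of one determinant. So $\mathcal N^c$ contributes zero. Taking expectations row by row gives \eqref{eq:main}.

(iii) In the original growth process, the infected part of $\Sigma$ is a Markov chain on Young diagrams, in which each addable site is added at rate $1$. It reaches $\Sigma$ at time $H$. The times it spends before $H$ with $i\in O^-$, $i\in O^+$ and $i\in O^0$ are respectively $a_i$, $b_i$ and $H-h_i-a_i-b_i$.

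Expand both determinants in \eqref{eq:main}. The exponential factor of the term $(\sigma,\sigma')$ is $\exp(-\sum_r\tau_rw_{\sigma,\sigma'}(D_r))$, where $\tau_r$ is the holding time in the $r$th diagram $D_r$. A given chain has probability $\prod_r1/e(D_r)$, and its holding times are independent and exponential with parameters $e(D_r)$. This gives \eqref{eq:rational}. On $[0,1]^{n+1}$ we have $e+w_{\sigma,\sigma'}\ge1$, and $\Delta\Phi_n$ vanishes when two variables coincide. So $\Phi_n$ has no pole there, and Lemma \ref{lem:dens} gives \eqref{eq:pn}.\qed

\subsection{Proof of Theorem \ref{th:four}}

Let $n=3$ and $g_i=G(c_i)$. The sequence $h=(g_1,\,g_1\vee g_2,\,g_2\vee g_3,\,g_3)$ is always unimodal, so $\kappa=0$. By symmetry we restrict to $g_3<g_1$ and double the result. There are two cases, in which the nonzero parameters are as follows.
\begin{enumerate}[(I)]
\item If $g_2<g_1$, then $b_2=t$ and $b_3=t+r$, with $t=g_1-g_2\vee g_3$ and $r=(g_2-g_3)^+$.
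\item If $g_2>g_1$, then $a_0=t$ and $b_3=t+r$, with $t=g_2-g_1$ and $r=g_1-g_3$.
\end{enumerate}
Let $T=G(0,1)\vee G(1,0)$. With probability $1/2$ all the $g_i$ exceed $T$, and then the $g_i-T$ are independent exponential variables with parameter $1$. With probability $1/4$ we have $g_3<T$, and then the same is true of $g_1-T$, $g_2-T$ and $T-g_3$. In the remaining case $g_1<g_3$. Thus, in both (I) and (II), $t$ is exponential with parameter $1$ and independent of $r$. Writing $\bar u=1-u$, we get
$$
2\E[e^{-r\bar u};\mathrm{II}]=\frac16\cdot\frac2{3-u}+\frac14\cdot\frac2{(3-u)(2-u)}=\frac1{2(2-u)}-\frac1{6(3-u)}=:\psi(u)
$$
and $2\E[e^{-r\bar u};\mathrm I]=\psi(u)+\frac16$.

Call the linear functional of $\Phi$ in \eqref{eq:pn} its \emph{mass}. Suppose that $\Phi$ is the determinant with rows $1,\zeta_j,f(\zeta_j),g(\zeta_j)$. The integrand is then the determinant with rows $1,f'(u_j),g'(u_j)$. Integrating in $u_1$ and $u_3$, and then by parts, we find that the mass is
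\begin{equation}\label{eq:mass}
\Psi(0,1)+\int_0^1\big(\partial_v\Psi(u,u)-2\Psi(u,1)-2\Psi(0,u)\big)\,du,
\end{equation}
where $\Psi(u,v)=f(u)g(v)-f(v)g(u)$.

\medskip\noindent\emph{Case I.} Here $f(u)=u^2e^{-t\bar u}$ and $g(u)=u^3e^{-(t+r)\bar u}$. With $\chi(u)=u(\psi(u)+\frac16)$,
$$
2\E[\Psi(u,v);\mathrm I]=u^2v^2\,\frac{\chi(v)-\chi(u)}{3-u-v}.
$$
By \eqref{eq:mass} and partial fractions, the contribution to $p_3$ is
\begin{align*}
&\int_0^1\frac{u^4\chi'(u)}{3-2u}\,du-2\int_0^1\frac{u^2(\chi(1)-\chi(u))}{2-u}\,du\\
&\qquad=\Big(9\log2+\frac{63}{64}\log3-\frac{115}{16}\Big)-2\Big(\frac{77}6\log2-\frac92\log3-\frac{281}{72}\Big)\\
&\qquad=\frac{89}{144}-\frac{50}3\log2+\frac{639}{64}\log3.
\end{align*}

\noindent\emph{Case II.} Here \eqref{eq:main} equals $\Delta(\zeta)f[\zeta]g[\zeta]$, where the brackets denote third divided differences, $f(u)=-\bar u^3e^{-tu}$ and $g(u)=u^3e^{-(t+r)\bar u}$. We claim that the mass of such a product is \eqref{eq:mass} with
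$$
\Psi(u,v)=\frac{(f(v)-f(u))(g(v)-g(u))}{v-u}.
$$
For $f(u)=1/(z-u)$ and $g(u)=1/(w-u)$, the product is the determinant with rows $1,\zeta_j,f(\zeta_j),g(\zeta_j)$ divided by $z-w$. This $\Psi$ is likewise $f(u)g(v)-f(v)g(u)$ divided by $z-w$, so the claim holds. It extends to entire $f,g$ by bilinearity and Cauchy's integral formula.

Since $f(0)=-1$, $f(1)=g(0)=0$ and $g(1)=1$, the mass is
$$
1+\int_0^1\Big(\frac{2f}{\bar u}-\frac{2g}u-\frac{2fg}{u\bar u}+f'g'\Big)\,du.
$$
We average over $t$ and $r$, and integrate the last term by parts. The contribution to $p_3$ is
$$
\frac5{12}-\frac56\int_0^1\frac{\bar u^2\,du}{1+u}-2\int_0^1\frac{u^2\psi(u)}{2-u}\,du+\int_0^1\Big(u^2\bar u^2+u^3\big(3\bar u+\tfrac32\bar u^2+\tfrac14\bar u^3\big)\Big)\psi(u)\,du.
$$
The three integrals are
$$
4\log2-\frac52,\qquad\frac43-\frac{25}6\log2+\frac32\log3,\qquad\frac{37}{16}-8\log2+3\log3.
$$
So Case II contributes $\frac{103}{48}-3\log2$. Adding the two cases proves the theorem.\qed

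\subsection{Proof of Theorem \ref{th:asym}}

Write $L=\log n$ and $Q(\mu,\lambda)=\P_{k,\mu,\lambda}(\Tc=\infty)$. By Lemma \ref{lem:H},
\begin{equation}\label{eq:pQ}
p_n=\E\big[e^{-\kappa}\,\one_{\mathcal N}\,Q(\mu,\lambda)\big].
\end{equation}
The constant in the theorem comes from the following estimate of the product \eqref{eq:Pi}.

\begin{lemma}\label{lem:energy}
Let $0<x_1<\dots<x_l$.
\begin{enumerate}[(a)]
\item If $x_{i+1}/x_i\ge e^\delta>1$ for all $i$, then $-\log\Pi(x)\le\pi^2l/(4\delta)$.
\item If $x_l/x_1\le e^\Lambda$, then $-\log\Pi(x)\ge(1-o(1))\,\pi^2l^2/(4\Lambda)$ as $\Lambda\to\infty$ and $l/\Lambda\to\infty$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-\log\Pi(x)=\sum_{i<j}K(\log(x_j/x_i))$, where
$$
K(t)=-\log\tanh(t/2)=2\sum_{r\text{ odd}}\frac{e^{-rt}}r.
$$
This function is positive, decreasing and convex, and $\int_0^\infty K=\pi^2/4$. In case (a), the sum is at most $l\sum_{r\ge1}K(r\delta)\le\pi^2l/(4\delta)$.

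In case (b), $\sum_i\log(x_{i+r}/x_i)\le r\Lambda$. By Jensen's inequality, the pairs with $j-i=r$ contribute at least $(l-r)K(r\Lambda/(l-r))$. With $l'=(1-\Lambda^{-1/2})l$, the sum is therefore at least
$$
\sum_{1\le r\le l/\sqrt\Lambda}l'K(r\Lambda/l')\ge\frac{l'^2}\Lambda\int_{\Lambda/l'}^{\sqrt\Lambda}K.\qedhere
$$
\end{proof}

The next inequality will separate the left particles from the right ones.

\begin{lemma}\label{lem:split}
Let $\ell(\lambda)\le l$, $z\in(0,\infty)^l$, and let $w$ be a finite family with $0\le w_a<\min z$. Then
$$
s_\lambda(w,z)\le s_\lambda(z)\prod_{a,b}\frac{z_b}{z_b-w_a}.
$$
\end{lemma}

\begin{proof}
We have $s_\lambda(w,z)=\sum_{\nu,\eta}c^\lambda_{\nu\eta}s_\nu(w)s_\eta(z)$, where $\nu$ and $\eta$ have at most $l$ parts. In terms of irreducible representations of $GL_l$, the Littlewood--Richardson coefficient $c^\lambda_{\nu\eta}$ is the multiplicity of $\mathsf V_\eta$ in $\mathsf V_\lambda\otimes\mathsf V_\nu^*$. All irreducible rational characters are positive at $z$. Hence $\sum_\eta c^\lambda_{\nu\eta}s_\eta(z)\le s_\lambda(z)s_\nu(1/z)$. Summing over $\nu$ with Cauchy's identity gives the result.
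\end{proof}

\subsubsection*{The upper bound}

The time $H$ is a maximum of $2^{n-1}$ sums of $n$ weights, so $\P(H>n^2)\le4^ne^{-n^2/2}$. A Poisson variable of mean at most $n^2$ exceeds $3n^2$ with probability at most $e^{-n^2}$. By \eqref{eq:pQ}, it is enough to bound $Q(\mu,\lambda)$ uniformly over $\mu_1,\lambda_1\le3n^2$.

For such partitions, $\Phi_{\mu,\lambda}(\zeta)$ is an antisymmetric polynomial of degree at most $7n^2$ in each variable. Recall Markov's inequality: $\|P'\|_\infty\le2d^2\|P\|_\infty$ on $[0,1]$ for a polynomial of degree $d$. Together with Lemma \ref{lem:dens}, it gives
$$
Q(\mu,\lambda)\le(98n^4)^n\sup_{0<\zeta_0<\dots<\zeta_n<1}\Phi_{\mu,\lambda}(\zeta).
$$
The prefactor is $e^{o(n^2/L)}$, so it remains to bound $\Phi_{\mu,\lambda}(\zeta)$ uniformly.

Let $x_1^-<\dots<x_k^-$ and $x_1^+<\dots<x_{n-k}^+$ be the cardinalities of the left and right windows. They satisfy $i\le x_i^\pm\le4n^2$. Set $m=\lceil nL^{-1/7}\rceil$ and $\eps=L^{-2/3}$.

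Suppose first that $n-k>m$ and $\zeta_{k+m}\le1-\eps$. Keep only the conditions on $u_{k+1},\dots,u_{k+m}$. By Lemma \ref{lem:one}, with $x_0^+=0$,
$$
\Phi_{\mu,\lambda}(\zeta)\le\det\big[\zeta_{k+j}^{x_i^+}\big]_{0\le i,j\le m}\le(m+1)!\,e^{-\eps m^2/2}.
$$
This is much smaller than required, because $\eps m^2\ge n^2L^{-20/21}$. The case where $k>m$ and $\zeta_{k-m}\ge\eps$ is symmetric.

Otherwise, let $A=\{0\le j<k-m\}$ and $B=\{k+m<j\le n\}$. Then $\zeta_a\le\eps$ for $a\in A$, and $\zeta_b\ge1-\eps$ for $b\in B$. Drop the conditions on $u_i$ for $k-m<i\le k+m$. Relax the nearest remaining condition on each side by moving its inner endpoint to $\zeta_k$. The new event is again of the type in Proposition \ref{prop:schur}, with thresholds $(\zeta_A,\zeta_k,\zeta_B)$ and windows of cardinalities $\tilde x^\pm=(x_i^\pm)_{i>m}$. Apply Lemma \ref{lem:split} to its two Schur polynomials, with $z=1-\zeta_A$ and $z=\zeta_B$. We obtain
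$$
\Phi_{\mu,\lambda}(\zeta)\le\Big|\det\big[(1-\zeta_a)^{x_i^-}\big]_{a\in A,\,i>m}\Big|\ \det\big[\zeta_b^{x_i^+}\big]_{b\in B,\,i>m}\ \prod_{a\in A,\,b\in B}\frac{\zeta_b(1-\zeta_a)}{\zeta_b-\zeta_a}.
$$
By Lemma \ref{lem:one}, with the lowest threshold tending to $0$, and by \eqref{eq:Pi}, the two determinants are at most $\Pi(\tilde x^-)$ and $\Pi(\tilde x^+)$. Since $\zeta_b-\zeta_a=\zeta_b(1-\zeta_a)-\zeta_a(1-\zeta_b)$, the last product is $e^{O(\eps^2n^2)}=e^{o(n^2/L)}$.

We now use Lemma \ref{lem:energy}(b) with $\Lambda=\log(4n^2/m)\sim L$, or the bound $\Pi\le1$ for a sequence with fewer than $n/L$ terms. This gives
$$
\log\Phi_{\mu,\lambda}(\zeta)\le-\frac{\pi^2}{4L}\big(|A|^2+|B|^2\big)+o(n^2/L).
$$
Finally $|A|+|B|\ge n-2m$, so $|A|^2+|B|^2\ge(1-o(1))n^2/2$. Hence $\log p_n\le-(1-o(1))\pi^2n^2/(8L)$.

\subsubsection*{The lower bound}

We use a standard confinement estimate. Let $Z$ be a compensated Poisson process of rate $1$, or a random walk with steps distributed as $\omega(0,0)-1$. There is a constant $C$ such that
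\begin{equation}\label{eq:tube}
\P\Big(\sup_{s\le t}|Z(s)|\le w\Big)\ge e^{-C(1+t/w^2)}\qquad(t\ge0,\ w\ge C).
\end{equation}
Indeed, cut time into blocks of length $\lceil w^2\rceil$. By Donsker's theorem, from any point of $[-w/2,w/2]$, the process stays in $[-w,w]$ during a block and ends it in $[-w/2,w/2]$ with probability bounded below.

Let $n$ be large, and now put
$$
m=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad\delta=\frac1m\log\frac n{L^3}\sim\frac{2L}n,\qquad t_0=0,\qquad t_i=nLe^{i\delta}\quad(1\le i\le m).
$$
Then $t_m=n^2/L^2$ and $t_i-t_{i-1}\ge L^2$. All the estimates below are uniform in the indices.

\medskip\noindent\emph{Step 1: the weights in $\Sigma$.} Let $d_j=t_{m-j+1}-t_{m-j}$. Consider the event on which $\omega(j,j)\in[d_j,d_j+1]$ for $1\le j\le m$, and
$$
\Big|\sum_{s=1}^r\omega(j,j+s)-r\Big|\le L,\qquad\Big|\sum_{s=1}^r\omega(j+s,j)-r\Big|\le L
$$
for $0\le j\le m$ and $1\le r\le n-1-2j$. The diagonal, the half-columns and the half-rows are disjoint. By \eqref{eq:tube}, the event has probability at least $e^{-t_m-O(n^2/L^2)}=e^{-O(n^2/L^2)}$.

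On this event $\omega(j,j)>2L+2$ for $j\ge1$. Induction on $j$ and $r$ then shows that $G(j,j+r-1)>G(j-1,j+r)$, so the geodesic to $(j,j+r)$ goes straight up from $(j,j)$. The same holds for rows. Consequently
$$
G(j,j)-G(j-1,j-1)=d_j+O(L),
$$
and both $G(c_{j+1})$ and $G(c_{n-j})$ equal $G(j,j)+n-1-2j+O(L)$.

So $G(c_i)$ increases up to $i=m+1$ and decreases from $i=n-m$ on. These two central indices are equal or consecutive. Thus $h$ is unimodal and $\kappa=0$. Take for $k$ the index maximizing $G(c_i)$; walker $i$ then runs for a time $H-G(c_i)$. This time is $O(L)$ for the central walkers. On each side there are $m$ other walkers. Counted outwards, their running times satisfy
$$
\tau_1=t_1+O(L),\qquad\tau_{i+1}-\tau_i=t_{i+1}-t_i+O(L).
$$
In particular $\tau_i\sim t_i$.

\medskip\noindent\emph{Step 2: the walkers.} Require that the central walkers do not jump. Require also that, on each side, the number of jumps of the $i$th outer walker stays within $w_i=\delta t_i/\sqrt L$ of its mean throughout its run. We have $w_i\ge L^{3/2}$ and $\tau_i/w_i^2=O(n/L^2)$. By \eqref{eq:tube}, these requirements have probability at least $e^{-O(n^2/L^2)}$.

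Since $w_i+w_{i+1}=o(\tau_{i+1}-\tau_i)$, they imply $\mathcal N$. The partitions $\mu,\lambda$ have at most $m$ parts. The sequences $x_i^-=i+\mu_{m+1-i}$ and $x_i^+=i+\lambda_{m+1-i}$, $1\le i\le m$, satisfy
$$
x_i^\pm\sim t_i,\qquad x^\pm_{i+1}-x^\pm_i\sim t_{i+1}-t_i\sim\delta t_i.
$$
Hence $\log(x^\pm_{i+1}/x^\pm_i)\sim\delta$, and Lemma \ref{lem:energy}(a) gives
\begin{equation}\label{eq:lowPi}
\log\Pi(x^\pm)\ge-(1+o(1))\frac{\pi^2n^2}{16L}.
\end{equation}

\noindent\emph{Step 3: the directions.} Write $x=x^+$, and note that $x_m\le n^2$. By \eqref{eq:Pi}, there are $0<z_1<\dots<z_m<1$ such that
$$
\Delta(z)s_\lambda(z)=\det\big[z_b^{x_i-1}\big]\ge n^{-2m}\,\Pi(x).
$$
This determinant equals $\prod_bz_b^{x_1-1}\det[z_b^{x_i-x_1}]$, and the last factor is a probability by Lemma \ref{lem:one}. Let $\beta_b=1-z_b$. Since $x_1\sim nL$, we deduce from \eqref{eq:lowPi} that $\sum_b\beta_b=O(n/L^2)$.

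Replace $\beta_b$ by $\beta_b^+=\beta_b/(1+3\beta_b)<1/4$. This increases $s_\lambda(1-\beta)$, and multiplies the Vandermonde product by $\prod_b(1+3\beta_b)^{1-m}=e^{-O(n^2/L^2)}$. We thus obtain distinct points $\beta_b^+\in(0,1/4)$ with
$$
\sum_b\beta_b^+=O(n/L^2),\qquad|\Delta(\beta^+)|\,s_\lambda(1-\beta^+)\ge\Pi(x^+)\,e^{-O(n^2/L^2)}.
$$
Construct $\beta^-$ from $\mu$ in the same way.

Let $\zeta$ consist of the points $\beta_a^-$, the points $1-\beta_b^+$, and $n+1-2m\in\{2,3\}$ of the points $\frac13,\frac12,\frac23$, arranged in increasing order. Schur polynomials have nonnegative coefficients, so
$$
s_\lambda(\zeta)\ge s_\lambda(1-\beta^+),\qquad s_\mu(1-\zeta)\ge s_\mu(1-\beta^-).
$$
In $\Delta(\zeta)$, the factors involving a middle point have product at least $e^{-O(n)}$. Moreover
$$
\prod_{a,b}(1-\beta_a^--\beta_b^+)\ge\exp\Big(-2m\sum_a\beta_a^--2m\sum_b\beta_b^+\Big)=e^{-O(n^2/L^2)}.
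$$
Proposition \ref{prop:schur} now gives
$$
Q(\mu,\lambda)\ge\Phi_{\mu,\lambda}(\zeta)\ge\Pi(x^-)\,\Pi(x^+)\,e^{-O(n^2/L^2)}.
$$
Insert this bound, \eqref{eq:lowPi} and the probabilities of Steps 1 and 2 into \eqref{eq:pQ}. We get $\log p_n\ge-(1+o(1))\pi^2n^2/(8L)$, which completes the proof.\qed

\end{document}
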